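\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hJ}{\widehat{J}}

\begin{document}

\title{Characterizing Liminal and Type I Cuntz--Pimsner Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a separable $C^*$-correspondence $X$ over $A$ we attach a directed graph whose vertex space is the spectrum of $A$. We show that the Cuntz--Pimsner algebra $\cO_X$ is Type I iff $A$ is Type I and, for each infinite path $\lambda$, there is an open set in which a finite, nonzero number of paths equivalent to $\lambda$ begin. It is liminal iff $A$ is liminal and only finitely many paths equivalent to $\lambda$ begin in any compact set, whenever $\lambda$ is infinite or ends at a singular vertex. This extends Ephrem's theorems from graph algebras to all separable relative Cuntz--Pimsner algebras, with no hypothesis on the left action. In the Type I case we also list the irreducible representations.
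\end{abstract}

\maketitle

\section{Introduction}

A $C^*$-correspondence over a $C^*$-algebra $A$ is a right Hilbert $A$-module $X$ with a $*$-homomorphism $\phi:A\to\mathcal L(X)$. Throughout, $A$ and $X$ are separable. We do not assume that $X$ is full, or that $\phi$ is injective, nondegenerate or compact-valued. A representation of $X$ on a Hilbert space $H$ consists of a representation $\sigma$ of $A$ and a linear map $\tau:X\to B(H)$ satisfying:
\begin{enumerate}
\item $\tau(x)^*\tau(y)=\sigma(\langle x,y\rangle)$ for $x,y\in X$;
\item $\sigma(a)\tau(x)=\tau(\phi(a)x)$ for $a\in A$ and $x\in X$.
\end{enumerate}
The Toeplitz algebra $\cT_X$ is universal for these relations \cite{Pi}. We regard $A$ and $X$ as subsets of $\cT_X$, and write its representations as $\psi=(\sigma,\tau)$. Products of subspaces denote closed linear spans. Then $X^n$ is the $n$th tensor power of $X$, with $X^0=A$, and
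$$\cT_X=\overline{\operatorname{span}}\{xy^*:x\in X^n,\ y\in X^m,\ n,m\geq0\}.$$

Let $J$ be an ideal of $A$ contained in $J_X=\phi^{-1}(\cK(X))\cap(\ker\phi)^\perp$. For $a\in J$ let $\tilde\phi(a)$ be the element of $XX^*\cong\cK(X)$ corresponding to $\phi(a)$. The relative Cuntz--Pimsner algebra $\cO(J,X)$ is the quotient of $\cT_X$ by the relations $a=\tilde\phi(a)$, $a\in J$. It contains a copy of $A$ \cite{MS1,K1}. The extreme cases are $\cT_X$ and $\cO_X=\cO(J_X,X)$. Graph algebras are the algebras $\cO_X$ of graph correspondences over $A=c_0(E^0)$.

Ephrem determined the graphs whose algebras are liminal, and those whose algebras are Type I \cite[Theorems 5.5 and 7.3]{E}. Deicke, Hong and Szyma\'nski also characterized the Type I case \cite{DHS}. Hazlewood extended these results to row-finite higher-rank graphs \cite{Haz}. For groupoids there are criteria of Clark \cite{Cl} and van Wyk \cite{vW1,vW2}, which follow Gootman's theorem on transformation groups \cite{Go}. They apply to topological graphs through Yeend's groupoid \cite{Y}. Crossed products of Type I algebras by automorphisms belong to the classical theory; see \cite{Ta}. Faithful nondegenerate correspondences over algebras of compact operators reduce to graphs by Morita equivalence \cite{KLQ}. We know of no earlier criterion for general correspondences, or even for the topological quivers of \cite{MT}.

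We answer both questions for every $\cO(J,X)$. No groupoid model is available here, and the representation $X\otimes\pi$ induced from an irreducible representation $\pi$ of $A$ may have no irreducible subrepresentation. We therefore count multiplicities by ranks. Let $\Gamma$ be the graph with vertex set $\hA$ that has
$$\min\{\rank (X\otimes\pi)(a):a\in A,\ \rho(a)\neq0\}$$
edges from $\rho$ to $\pi$. Let $N(S,\lambda)$ be the number of paths equivalent to $\lambda$ that begin in $S\subseteq\hA$. Our main results are these:
\begin{itemize}
\item[-] $\cO(J,X)$ is liminal iff $A$ is liminal and $N(K,\lambda)<\infty$ for every compact $K$ and every $\lambda$ that is infinite or ends outside $\hJ$ (Theorem \ref{thm.lim}).
\item[-] $\cO(J,X)$ is Type I iff $A$ is Type I and for every infinite path $\lambda$ there is an open $U$ with $0<N(U,\lambda)<\infty$ (Theorem \ref{thm.I}).
\end{itemize}
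For a graph correspondence, $\Gamma$ is the given graph and we recover Ephrem's theorems. We do not treat higher-rank graphs or general groupoids.

Section 2 fixes notation. In section 3 we construct $\Gamma$ and show that its paths compute ranks exactly. Section 4 passes from infinite paths to irreducible representations and back. Sections 5 and 6 contain the two characterizations. In section 6 we also find the spectrum and the largest Type I ideal. Section 7 treats topological quivers.

\section{Preliminaries}

We use the following facts from \cite[\S\S3, 4 and 9]{Di}. A separable $C^*$-algebra is Type I iff the image of each irreducible representation contains a nonzero compact operator, and hence all compact operators. In that case every point of the spectrum is open in its closure, and the algebra, if nonzero, has a nonzero liminal ideal. Being liminal and being Type I pass to subalgebras and quotients. Every $C^*$-algebra has a largest liminal ideal and a largest Type I ideal. The latter is the intersection of the kernels of the irreducible representations whose images contain no nonzero compact operator. The spectrum is a Baire space. For $\varepsilon>0$, the set $\{\rho:\|\rho(a)\|>\varepsilon\}$ is open and $\{\rho:\|\rho(a)\|\geq\varepsilon\}$ is compact. Finally, the pure states of a separable $C^*$-algebra form a Polish space, and the GNS map onto the spectrum is continuous and open \cite[4.3.2, 4.3.3]{Pe}.

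The gauge action $\gamma$ of $\mathbb T$ on $\cT_X$ and on $\cO(J,X)$ fixes $A$ and satisfies $\gamma_z(x)=zx$ for $x\in X$.

Let $\sigma$ be a possibly degenerate representation of $A$ on $H$, and let $Y$ be a correspondence over $A$. We write $Y\otimes\sigma$ for the representation of $A$ on $Y\otimes_\sigma H$ given by the left action. If $\psi=(\sigma,\tau)$ is a representation of $\cT_X$, $L$ is a $\sigma$-invariant subspace and $n\geq1$, then $x\otimes h\mapsto\tau(x)h$ identifies $X^n\otimes\sigma|_L$ with the restriction of $\sigma$ to $\tau(X^n)L$.

Put $H^\circ=H\ominus\tau(X)H$, and call $\psi$ \emph{coisometric} if $H^\circ=0$. For $a\in J$, the operator $\psi(a-\tilde\phi(a))$ equals $\sigma(a)$ on $H^\circ$ and vanishes on $\tau(X)H$. So $\psi$ factors through $\cO(J,X)$ iff $\sigma(J)H^\circ=0$.

For $\pi\in\hA$ let $\Phi_\pi$ be the Fock representation of $\cT_X$ on $\bigoplus_{n\geq0}X^n\otimes_\pi H_\pi$. Here $H^\circ=H_\pi$ is cyclic. Hence $\Phi_\pi$ is irreducible, determines $\pi$, and factors through $\cO(J,X)$ iff $\pi\notin\hJ$. Every irreducible $\psi$ that is not coisometric is a Fock representation. Indeed, for each nonzero $\sigma$-invariant $L\subseteq H^\circ$, the orthogonal sum $L\oplus\tau(X)L\oplus\tau(X^2)L\oplus\cdots$ reduces $\psi$. So this sum is $H$, and $L=H^\circ$. This is a case of the Wold decomposition of \cite{MS2}.

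\medskip
\noindent Our graphs may be uncountable, and their vertex sets carry a topology. The remaining notation is listed here.
\begin{itemize}
\item[-] As in \cite{E}, an edge $e$ goes from $o(e)$ to $t(e)$, and a path $e_1e_2\cdots$ has $t(e_i)=o(e_{i+1})$. Vertices are paths of length zero.
\item[-] Two infinite paths are equivalent if they have a common tail, not necessarily starting at the same position. Two finite paths are equivalent if they have the same terminus. We write $\mu\sim\lambda$ and call $\mu$ a representative of $[\lambda]$.
\item[-] $N(S,\lambda)$ is the number of representatives of $[\lambda]$ that begin in $S$.
\item[-] $R(\lambda)=\{o(\mu):\mu\sim\lambda\}$, and $C(\lambda)$ is its closure.
\item[-] $S^{(n)}$ is the set of termini of the paths of length $n$ that begin in $S$, and $\widetilde S=\bigcup_{n\geq0}S^{(n)}$.
\item[-] A set $C$ of vertices is \emph{cohereditary} if $t(e)\in C$ implies $o(e)\in C$.
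\item[-] $\supp\sigma=\{\rho\in\hA:\ker\sigma\subseteq\ker\rho\}$. This closed set is the spectrum of $\sigma(A)$.
\item[-] Ranks and counts take values in $\{0,1,\ldots,\infty\}$, and $0\cdot\infty=0$.
\end{itemize}

\section{The dual graph of a correspondence}

We first need a multiplicity that can be positive for a representation which is only weakly contained in another. The use of ranks for this purpose comes from Hadwin's form of Voiculescu's theorem \cite{Had}, although we will not need that theorem.

\begin{definition}
For a representation $\sigma$ of $A$ and $\rho\in\hA$, let
$$m(\rho,\sigma)=\min\{\rank\sigma(a):a\in A,\ \rho(a)\neq0\}.$$
\end{definition}

Thus $m(\rho,\sigma)>0$ iff $\rho\in\supp\sigma$.

\begin{lemma}\label{lem.rank}
If $0<m(\rho,\sigma)<\infty$, then $\rho$ is a subrepresentation of $\sigma$. For every $b\in M_k(A)$,
$$\rank\sigma(b)=\sum_{\rho\in\hA}m(\rho,\sigma)\rank\rho(b).$$
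\end{lemma}

\begin{proof}
Let $D=\sigma^{-1}(\cK(H))$. By the structure of algebras of compact operators, $\sigma\cong\sigma'\oplus\bigoplus_ik_i\rho_i$, where $\sigma'(D)=0$, the $k_i$ are finite and positive, the $\rho_i$ are distinct points of $\hA$, and $\sigma(D)\cong\bigoplus_i\cK(H_{\rho_i})$. The $\rho_i$ are exactly the points of $\supp\sigma$ that do not vanish on $D$.

Some $a\in D$ has rank one in $\rho_i$ and vanishes in every other $\rho_j$, so $m(\rho_i,\sigma)=k_i$. If $\rho(D)=0$, then $\rho(a)\neq0$ forces $\sigma(a)$ to be noncompact, so $m(\rho,\sigma)=\infty$. This proves the first statement, and the formula for $b\in M_k(D)$. If $b\notin M_k(D)$, then $\sigma(b)$ is not compact and some $\rho$ vanishing on $D$ has $\rho(b)\neq0$. Both sides are then infinite.
\end{proof}

\begin{lemma}\label{lem.ind}
For a correspondence $Y$ over $A$, a representation $\sigma$ of $A$ and $a\in A$,
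$$\rank(Y\otimes\sigma)(a)=\sum_{\pi\in\hA}m(\pi,\sigma)\rank(Y\otimes\pi)(a).$$
\end{lemma}

\begin{proof}
For a finite set $F=\{y_1,\ldots,y_k\}\subseteq Y$ let $b_F=[\langle ay_i,ay_j\rangle]\in M_k(A)$. Then $\sigma(b_F)=T^*T$, where $T:H^k\to Y\otimes_\sigma H$ sends $(h_i)$ to $\sum ay_i\otimes h_i$. The ranges of these operators increase with $F$, and their union is dense in the range of $(Y\otimes\sigma)(a)$. Hence $\rank\sigma(b_F)$ increases to $\rank(Y\otimes\sigma)(a)$. The same holds with any $\pi$ in place of $\sigma$. Apply Lemma \ref{lem.rank} to $b_F$ and take the supremum over $F$.
\end{proof}

\begin{definition}
The \emph{dual graph} $\Gamma$ of $X$ has vertex space $\hA$, and has $m(\rho,X\otimes\pi)$ edges from $\rho$ to $\pi$. The value $\infty$ means a countably infinite set of edges. For a finite or infinite path $\lambda$ in $\Gamma$ and $a\in A$, put
$$r_\lambda(a)=\sum_{\mu\sim\lambda}\rank o(\mu)(a).$$
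\end{definition}

Carlsen, Kwa\'sniewski and Ortega introduced a dual graph in their work on uniqueness theorems \cite{CKO}. It counts irreducible subrepresentations of $X\otimes\pi$, and its arrows point the other way. Example \ref{eg.kum} shows why we need a graph with more edges.

The two lemmas give
\begin{align}
\rank(X\otimes\sigma)(a)&=\sum_{e\in\Gamma^1}m(t(e),\sigma)\rank o(e)(a),\label{eq.edge}\\
\rank(X^n\otimes\pi)(a)&=\sum_{|\nu|=n,\ t(\nu)=\pi}\rank o(\nu)(a).\label{eq.path}
\end{align}
The second formula follows by induction, using Lemma \ref{lem.ind} with $Y=X^{n-1}$ and $\sigma=X\otimes\pi$. Summing over $n$, we get
\begin{equation}\label{eq.fock}
\rank\Phi_\pi(a)=r_\lambda(a)\quad\text{for every finite path $\lambda$ ending at $\pi$.}
\end{equation}

\begin{lemma}\label{lem.open}
The graph $\Gamma$ has the following properties.
\begin{enumerate}
\item[(a)] If $U$ is open, so is $U^{(1)}$.
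\item[(b)] If $\pi'\neq\pi$ lies in the closure of $\pi$ and there is an edge from $\rho$ to $\pi'$, then there are infinitely many edges from $\rho$ to $\pi$.
\item[(c)] If $I$ is an ideal of $A$ with spectrum $U$, then $U^{(1)}\subseteq U$ iff $X^*IX\subseteq I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the spectrum of $I$. Then $\pi\in U^{(1)}$ iff $\supp(X\otimes\pi)$ meets $U$, iff $(X\otimes\pi)(I)\neq0$, iff $\pi$ does not vanish on the ideal $X^*IX$. This proves (a) and (c). In (b), Lemma \ref{lem.rank} gives $m(\pi',\pi)=\infty$. By \eqref{eq.edge}, $(X\otimes\pi)(a)$ then has infinite rank whenever $\rho(a)\neq0$.
\end{proof}

\begin{lemma}\label{lem.lower}
Let $(\sigma,\tau)$ be a representation of $\cT_X$. Then $\supp\sigma$ is cohereditary. If $\lambda$ is an infinite path with all its vertices in $\supp\sigma$, then $r_\lambda(a)\leq\rank\sigma(a)$ for all $a\in A$.
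\end{lemma}

\begin{proof}
Since $X\otimes\sigma$ is a subrepresentation of $\sigma$, \eqref{eq.edge} gives
$$m(\rho,\sigma)\geq\sum_{o(e)=\rho}m(t(e),\sigma).$$
So $\supp\sigma$ is cohereditary. By iteration, $m(\rho,\sigma)$ is at least the number of paths of length $n$ from $\rho$ to $\supp\sigma$, for any $n$. Finitely many distinct representatives of $[\lambda]$ have distinct initial segments of length $n$ when $n$ is large, and these segments end in $\supp\sigma$. Hence $m(\rho,\sigma)\geq N(\{\rho\},\lambda)$. Now use Lemma \ref{lem.rank}.
\end{proof}

\section{Infinite paths and irreducible representations}

This section contains the main work. We start with the paths that will turn out to produce compact operators.

\begin{definition}
An infinite path $\lambda$ is \emph{isolated} if $0<N(U,\lambda)<\infty$ for some open set $U$. Let $C$ be a closed cohereditary set of vertices. A \emph{ray in $C$} is an infinite path in $C$ each of whose vertices is open in $C$ and emits exactly one edge that ends in $C$.
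\end{definition}

Being isolated depends only on $[\lambda]$. A ray $\mu$ in $C$ is isolated: if $U$ is open and $U\cap C=\{o(\mu)\}$, then $N(U,\mu)=1$. The next lemma gives a converse. It applies to $\Gamma$ when $A$ is Type I.

\begin{lemma}\label{lem.ray}
Let $E$ be a graph in which every vertex is open in its closure, and which has properties (a) and (b) of Lemma \ref{lem.open}. Let $\lambda$ be an infinite path and $C=C(\lambda)$. Then $C$ is cohereditary, and every ray in $C$ is equivalent to $\lambda$. If $\lambda$ is isolated, then there is a ray in $C$.
\end{lemma}

\begin{proof}
If $V$ is the complement of $C$, the open set $V^{(1)}$ misses $R(\lambda)$ and hence misses $C$. So $C$ is cohereditary. The origin of a ray in $C$ is open in $C$, so it lies in $R(\lambda)$. A representative of $[\lambda]$ beginning there stays in $C$, so it is the ray.

Suppose $\lambda$ is isolated. Call an open set $U$ minimal if $N(U,\lambda)$ has the least possible positive value. The vertex space is $T_0$, so a minimal set contains only one point of $R(\lambda)$; otherwise we could shrink it. Fix a minimal $U$. Deleting the first $n$ edges maps the representatives that begin in $U$ onto those that begin in $U^{(n)}$. So this map is a bijection, and $U^{(n)}$ is minimal too.

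Suppose two representatives begin in $U$. For large $n$ they have distinct initial segments $\nu,\nu'$ of length $n$. Both segments end at the unique point of $U^{(n)}\cap R(\lambda)$. If $\nu\eta$ is the first representative, then $\nu\eta$ and $\nu'\eta$ contradict injectivity. Therefore $N(U^{(n)},\lambda)=1$ for all $n\geq0$.

Let $\mu$ be the representative beginning in $U$, with vertices $v_0,v_1,\ldots$. Since $U^{(n)}\cap R(\lambda)=\{v_n\}$, we have $U^{(n)}\cap C\subseteq\overline{\{v_n\}}$. Hence $v_n$ is open in $C$, and every edge from $v_n$ into $C$ ends in $\overline{\{v_{n+1}\}}$. There is only one edge from $v_n$ to $v_{n+1}$, because $N(\{v_n\},\lambda)=1$. By property (b) there is no edge from $v_n$ to any other point of $\overline{\{v_{n+1}\}}$. So $\mu$ is a ray in $C$.
\end{proof}

We now attach an irreducible representation to each infinite path. The edges of the path need not correspond to subrepresentations, so the construction is indirect.

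\begin{proposition}\label{prop.rep}
Let $\lambda$ be an infinite path in $\Gamma$. There are a quotient $D$ of $\cO(J,X)$ and an irreducible representation $\psi=(\sigma,\tau)$ of $D$ such that:
\begin{enumerate}
\item[(a)] $\supp\sigma=C(\lambda)$, and $\ker\sigma$ is the kernel of $A\to D$;
\item[(b)] if $b\in A+XX^*$ and $\psi(bX)=0$, then $\psi(b)=0$;
\item[(c)] if $D$ has a nonzero liminal ideal, then $\lambda$ is isolated.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\pi_0,\pi_1,\ldots$ be the vertices of $\lambda$, and let $I=\bigcap_{\rho\in R(\lambda)}\ker\rho$. Put $G=\bigoplus_k\Phi_{\pi_k}$, and let $P_n$ project onto the summands $X^j\otimes H_{\pi_k}$ with $j\geq n$. Define
$$Q_0=\{b\in\cT_X:\|G(b)P_n\|\to0\}.$$
This is a closed gauge-invariant left ideal. It is also a right ideal, because $G(c)P_n=P_{n-1}G(c)P_n$ for $c\in A\cup X\cup X^*$.

By \eqref{eq.fock}, $G(I)=0$. If $\rho\in R(\lambda)$, there are arbitrarily long paths from $\rho$ to vertices of $\lambda$. So \eqref{eq.path} gives $\|G(a)P_n\|\geq\|\rho(a)\|$ for all $a\in A$ and all $n$. Thus $Q_0\cap A=I$.

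Let $b\in A+XX^*$, so that $bX\subseteq X$. If $(bx)^*(bx)\in I$ for all $x\in X$, then $G(bX)=0$. Hence $G(b)P_1=0$ and $b\in Q_0$. In particular $Q_0$ contains $a-\tilde\phi(a)$ for $a\in J$. This observation also gives (b) once (a) is proved.

By Zorn's lemma, choose $Q\supseteq Q_0$ maximal among the gauge-invariant ideals with $Q\cap A=I$. Chains have upper bounds because $A/I$ embeds isometrically in each quotient. Let $D=\cT_X/Q$.

Let $L$ be a nonzero gauge-invariant ideal of $D$, and let $I_L$ be its preimage in $A$. By maximality $I_L\neq I$, so the spectrum of $I_L$ meets $R(\lambda)$. Since $X^*I_LX\subseteq I_L$, Lemma \ref{lem.open}(c) shows that this spectrum contains $\pi_k$ for all large $k$. Consequently any two nonzero gauge-invariant ideals of $D$ have nonzero intersection. The annihilator of $L$ is gauge-invariant, so it is zero. Hence $\widehat L$ is open and dense in $\widehat D$.

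Choose nonzero ideals $I_j$ of $A/I$ whose spectra form a countable base. Each generates a nonzero gauge-invariant ideal of $D$. As $\widehat D$ is a Baire space, some irreducible $\psi$ vanishes on none of these. Then $\sigma$ is faithful on $A/I$, which proves (a).

If $D$ has a nonzero liminal ideal, take $L$ to be the largest one. It is gauge-invariant, so there is a positive $a\in I_L\setminus I$. The operator $\sigma(a)$ is compact and nonzero. Replacing $a$ by $(a-\varepsilon)_+$, we may assume that it has finite nonzero rank. The open set $U=\{\rho:\rho(a)\neq0\}$ meets $R(\lambda)$, and Lemma \ref{lem.lower} gives $N(U,\lambda)\leq r_\lambda(a)<\infty$.
\end{proof}

To go in the other direction we need a path $\lambda$ for which $R(\lambda)$ is dense. Arguments of this Baire category type were used for topological graphs by Katsura \cite{K2}.

\begin{lemma}\label{lem.baire}
Let $E$ be a graph with $E^0\neq\emptyset$ and $E^1$ Polish spaces, $o$ continuous, and $t$ continuous and open. Suppose that $U^{(1)}\neq\emptyset$ and $\widetilde U\cap\widetilde V\neq\emptyset$ for all nonempty open $U,V\subseteq E^0$. Then $C(\lambda)=E^0$ for some infinite path $\lambda$.
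\end{lemma}

\begin{proof}
Fix a complete metric on $E^1$ and a base $V_1,V_2,\ldots$ of nonempty open subsets of $E^0$. A \emph{chain} is a sequence $(W_1,\ldots,W_n)$ of nonempty open subsets of $E^1$ with $o(W_{i+1})\subseteq t(W_i)$ for $i<n$.

Given a chain and $k\geq1$, the vertices reached from both $t(W_n)$ and $V_k$ form a nonempty open set, and this set emits an edge. So there is a path of positive length from $t(W_n)$ to $\widetilde V_k$. Extend it backwards through the chain to a path $e_1\cdots e_{n'}$, with $n'>n$ and $e_i\in W_i$ for $i\leq n$. Choose successively open sets $W_i'\ni e_i$ of diameter less than $1/k$ so that
$$\overline{W_i'}\subseteq W_i\ \ (i\leq n),\qquad o(W_i')\subseteq t(W_{i-1}')\ \ (i\geq2),\qquad t(W_{n'}')\subseteq\widetilde V_k.$$
This gives a longer chain.

Start with the chain $(E^1)$ and do this for $k=1,2,\ldots$. For each $i$, the sets in position $i$ shrink to an edge $f_i$ lying in all of them. The vertex $o(f_{i+1})$ lies in $t(W)$ for each such set $W$, so it equals $t(f_i)$. The path $f_1f_2\cdots$ is reached from every $V_k$.
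\end{proof}

\begin{proposition}\label{prop.path}
Let $A$ be Type I, let $\psi=(\sigma,\tau)$ be an irreducible representation of $\cT_X$, and let $C=\supp\sigma$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $\psi$ is a Fock representation and its image contains the compact operators;
\item[(ii)] $C=C(\lambda)$ for some infinite path $\lambda$ in $\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose some open set $U$ meets $C$ while $U^{(1)}$ does not. Let $I$ be the ideal with spectrum $U$. Then $\sigma(I)\neq0$, and $(X\otimes\sigma)(I)=0$ by \eqref{eq.edge}. So $\psi$ is some $\Phi_\pi$, and $\sigma(a)=\pi(a)\oplus0$ for $a\in I$. The nonzero ideal $\pi(I)$ of $\pi(A)$ contains $\cK(H_\pi)$, and (i) holds.

Assume now that $U^{(1)}$ meets $C$ whenever the open set $U$ does. Let $U_1,U_2$ be open sets meeting $C$, and let $I_j$ be the ideal with spectrum $\widetilde U_j$. By Lemma \ref{lem.open}(c), every $y\in I_jX^n$ has $y^*y\in I_j$. Hence $I_jX^n\subseteq X^nI_j$. By irreducibility, for some $n$ and $m$,
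$$0\neq\sigma(I_1)\tau(X^n)\tau(X^m)^*\sigma(I_2)\subseteq\tau(X^n)\sigma(I_1I_2)\tau(X^m)^*.$$
So $\widetilde U_1\cap\widetilde U_2$ meets $C$. Applying our assumption to this open set, we see that some point of $C$ is reached from both $U_1$ and $U_2$ by paths of positive length. These paths lie in $C$, which is cohereditary.

Let $P$ be the pure state space of $\sigma(A)$, and let $q:P\to C$ be the GNS map. Define a graph $E$ by $E^0=P$ and
$$E^1=\{(\omega,\omega')\in P\times P:\text{$\Gamma$ has an edge from $q(\omega)$ to $q(\omega')$}\},$$
with $o$ and $t$ the coordinate maps. Supports are closed. So $(\omega,\omega')\in E^1$ iff, for each $U$ in a countable base of $\hA$, either $q(\omega)\notin U$ or $q(\omega')\in U^{(1)}$. Thus $E^1$ is a $G_\delta$ set, hence Polish.

Let $W,W'\subseteq P$ be open, and write $q(W)=U\cap C$ with $U$ open. Then $t$ maps $(W\times W')\cap E^1$ onto $W'\cap q^{-1}(U^{(1)})$, so $t$ is open. A path of positive length in $C$ lifts to $E$ with any prescribed lifts of its two ends. The previous paragraphs therefore verify the hypotheses of Lemma \ref{lem.baire}. Applying $q$ to the vertices of the resulting path gives (ii).
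\end{proof}

\begin{proposition}\label{prop.iso}
Let $A$ be Type I, and let $\psi=(\sigma,\tau)$ be an irreducible representation of $\cT_X$. Suppose $\supp\sigma=C(\lambda)$ for an isolated infinite path $\lambda$. Then $\psi(\cT_X)$ contains a projection of rank one. If $\psi$ is coisometric, then $\rank\sigma(a)=r_\lambda(a)$ for all $a\in A$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem.ray} we may assume that $\lambda$ is a ray in $C=\supp\sigma$, with vertices $\pi_0,\pi_1,\ldots$. Each vertex determines the next edge. After deleting an initial segment, either the $\pi_n$ are distinct (the aperiodic case), or $\lambda=\alpha\alpha\cdots$ for a circuit $\alpha$ of length $d$ with $d$ distinct vertices (the periodic case).

\medskip\noindent\emph{Step 1: partial isometries along $\lambda$.}
Let $B=\sigma(A)$. The open point $\pi_n$ of $C$ corresponds to an ideal $B_n$ of $B$, which $\pi_n$ maps isomorphically onto $\cK(H_{\pi_n})$. Choose a minimal projection $p_n=\sigma(a_n)$ in $B_n$, with $a_n$ depending only on the vertex $\pi_n$. Then $p_nBp_m$ is $\mathbb Cp_n$ if $\pi_n=\pi_m$, and is zero otherwise.

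Let $\pi\in C$. All edges ending at $\pi$ begin in $C$. So by \eqref{eq.path}, $\rank(X\otimes\pi)(a_n)$ is the number of edges from $\pi_n$ to $\pi$. This is $1$ if $\pi=\pi_{n+1}$, and $0$ otherwise.

Consider the right $B$-module $Y_n=\{p_n\tau(x):x\in X\}$. By the proof of Lemma \ref{lem.ind}, the rank just computed is the largest rank of a matrix $\pi([y_i^*y_j])$ with $y_1,\ldots,y_k\in Y_n$. Hence $Y_n\neq0$, $Y_n^*Y_n\subseteq B_{n+1}$, and all these matrices have rank at most one in $\pi_{n+1}$. Multiplying a nonzero element of $Y_n$ on the right by a suitable element of $B$, we obtain $u_n=\tau(x_n)\in Y_n$ with $u_n^*u_n=p_{n+1}$. We choose $x_n$ to depend only on the vertex $\pi_n$.

For $y\in Y_n$, the element $y'=y-u_nu_n^*y$ lies in $Y_n$ and satisfies $u_n^*y'=0$. The rank bound for the pair $u_n,y'$ forces $y'=0$. So the projection
$$f_n=p_n-u_nu_n^*$$
satisfies $f_n\tau(X)=0$.

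\medskip\noindent\emph{Step 2: a projection of rank one.}
If some $f_n\neq0$, then $\psi$ is not coisometric, and $f_n\psi(\cT_X)f_n=f_nBf_n=\mathbb Cf_n$. By irreducibility $f_n$ has rank one, and we are done.

Assume from now on that all $f_n=0$. Put $w_0=p_0$ and $w_n=u_0\cdots u_{n-1}\in\tau(X^n)$. Then $w_n^*w_n=p_n$ and $w_nw_n^*=p_0$. For $x\in X^n$ and $y\in X^m$,
\begin{equation}\label{eq.corner}
p_0\,\psi(xy^*)\,p_0=w_n\big(w_n^*\tau(x)\tau(y)^*w_m\big)w_m^*,
\end{equation}
and the element in parentheses lies in $p_nBp_m$. So the corner $p_0\psi(\cT_X)p_0$ is the closed span of the $w_nw_m^*$ with $\pi_n=\pi_m$. In the aperiodic case it is $\mathbb Cp_0$. In the periodic case $w_{n+d}=w_dw_n$, so it is generated by its unitary element $w_d$. In both cases the corner is commutative and acts irreducibly on $p_0H$. Hence $p_0$ has rank one.

\medskip\noindent\emph{Step 3: the rank formula.}
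Let $h_0$ be a unit vector in $p_0H$, and put $h_n=w_n^*h_0$ and $H_n=Bh_n$. The restriction of $\sigma$ to $H_n$ is equivalent to $\pi_n$. So its restriction to $L_{k,n}=\tau(X^k)H_n$ is equivalent to $X^k\otimes\pi_n$. Since $h_n=u_nh_{n+1}$, we have $L_{k,n}\subseteq L_{k+1,n+1}$. Also $h_0$ is cyclic, and $\tau(X^n)^*h_0=\tau(X^n)^*w_nh_n\subseteq H_n$. Thus the $L_{k,n}$ span a dense subspace of $H$. In particular, $\psi$ is coisometric.

In the aperiodic case let $M_n$ be the closed span of the $L_{k,n}$, $k\geq0$. These subspaces increase and have dense union. By \eqref{eq.path},
$$\rank\sigma(a)|_{M_n}\leq\sum_{t(\nu)=\pi_n}\rank o(\nu)(a)\leq r_\lambda(a).$$
The last inequality holds because appending to $\nu$ the tail of $\lambda$ at $\pi_n$ is an injective operation.

In the periodic case $H_{n+d}=H_n$. So each $L_{k,n}$ lies in some $L_{j,0}$, and $L_{j,0}\subseteq L_{j+d,0}$. Let $M_n$ be the closed span of the $L_{j,0}$ with $n\leq j<n+d$. Again these subspaces increase and have dense union. Since $d$ is the least period of $\lambda$, the map $\nu\mapsto\nu\lambda$ is injective on the paths $\nu$ ending at $\pi_0$ with $n\leq|\nu|<n+d$. So again $\rank\sigma(a)|_{M_n}\leq r_\lambda(a)$.

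In both cases $\rank\sigma(a)\leq r_\lambda(a)$. Lemma \ref{lem.lower} gives the reverse inequality.
\end{proof}

\section{Liminal Cuntz--Pimsner algebras}

The following condition is that of \cite[Definition 5.1]{E}, with compact sets in place of single vertices.

\begin{definition}
Let $Z$ be a set of vertices in a graph. The graph satisfies \emph{condition $(M)$ relative to $Z$} if $N(K,\lambda)<\infty$ for every compact set $K$ of vertices and every path $\lambda$ that is infinite or ends in $Z$.
\end{definition}

\begin{lemma}\label{lem.cpt}
Let $A$ be liminal and let $\lambda$ be a path in $\Gamma$. Then $N(K,\lambda)<\infty$ for all compact $K$ iff $r_\lambda((a-\varepsilon)_+)<\infty$ for all $a\geq0$ and $\varepsilon>0$.
\end{lemma}

\begin{proof}
Each $\rho((a-\varepsilon)_+)$ has finite rank, and it is zero for $\rho$ outside the compact set $\{\rho:\|\rho(a)\|\geq\varepsilon\}$. This gives one implication. Conversely, cover a compact set $K$ by finitely many open sets $\{\rho:\|\rho(a_i)\|>1\}$ with $a_i\geq0$. For $a=\sum a_i$ we have $N(K,\lambda)\leq r_\lambda((a-1)_+)$.
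\end{proof}

\begin{theorem}\label{thm.lim}
Let $X$ be a separable correspondence over a separable $C^*$-algebra $A$, and let $J\subseteq J_X$ be an ideal. Then $\cO(J,X)$ is liminal iff $A$ is liminal and $\Gamma$ satisfies condition $(M)$ relative to $\hA\setminus\hJ$.
\end{theorem}

\begin{proof}
Note that $\sigma(A)$ consists of compact operators iff $\sigma((a-\varepsilon)_+)$ has finite rank for all $a\geq0$ and $\varepsilon>0$.

Suppose $\cO(J,X)$ is liminal. Then so is its subalgebra $A$. Let $\lambda$ be infinite or end outside $\hJ$. There is an irreducible representation $(\sigma,\tau)$ of $\cO(J,X)$ with $r_\lambda(a)\leq\rank\sigma(a)$ for all $a$. For finite $\lambda$ this follows from \eqref{eq.fock}. For infinite $\lambda$ it follows from Proposition \ref{prop.rep} and Lemma \ref{lem.lower}. Lemma \ref{lem.cpt} now gives condition $(M)$.

Conversely, suppose $A$ is liminal and $(M)$ holds. Every vertex has an open neighborhood contained in a compact set, so every infinite path is isolated. Let $\psi=(\sigma,\tau)$ be an irreducible representation of $\cO(J,X)$. Either $\psi=\Phi_\pi$ with $\pi\notin\hJ$, or $\psi$ is coisometric. By \eqref{eq.fock} in the first case, and by Propositions \ref{prop.path} and \ref{prop.iso} in the second, $\rank\sigma(a)=r_\lambda(a)$ for some $\lambda$ that is infinite or ends outside $\hJ$. By Lemma \ref{lem.cpt}, $\sigma(A)$ consists of compact operators. So does $\tau(X)$, because $\tau(x)^*\tau(x)\in\sigma(A)$. Hence $\cO(J,X)$ is liminal.
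\end{proof}

\section{Type I Cuntz--Pimsner algebras}

For the Type I property only infinite paths matter, and the ideal $J$ plays no role.

\begin{definition}
A graph satisfies \emph{condition $(W)$} if each of its infinite paths is isolated.
\end{definition}

\begin{theorem}\label{thm.I}
Let $X$ be a separable correspondence over a separable $C^*$-algebra $A$, and let $J\subseteq J_X$ be an ideal. Then $\cO(J,X)$ is Type I iff $A$ is Type I and $\Gamma$ satisfies condition $(W)$.
\end{theorem}

\begin{proof}
Suppose $\cO(J,X)$ is Type I. Then so is $A$. For an infinite path $\lambda$, the quotient $D$ of Proposition \ref{prop.rep} is nonzero and Type I. It therefore has a nonzero liminal ideal, and $\lambda$ is isolated.

Conversely, suppose $A$ is Type I and $(W)$ holds. By Propositions \ref{prop.path} and \ref{prop.iso}, the image of every irreducible representation of $\cT_X$ contains a nonzero compact operator. So $\cT_X$ is Type I, and so is its quotient $\cO(J,X)$.
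\end{proof}

The same arguments identify the spectrum as a set.

\begin{theorem}\label{thm.spec}
Suppose $\cO(J,X)$ is Type I. Up to unitary equivalence, and without repetition, its irreducible representations are:
\begin{enumerate}
\item the Fock representations $\Phi_\pi$, for $\pi\in\hA\setminus\hJ$;
\item one coisometric representation for each class $[\lambda]$ of infinite paths that are not eventually periodic;
\item a family of coisometric representations, parametrized by $\mathbb T$, for each class $[\lambda]$ of eventually periodic infinite paths.
\end{enumerate}
In (2) and (3), each $a\in A$ acts with rank $r_\lambda(a)$.
\end{theorem}

\begin{proof}
The representations that are not coisometric were listed in section 2. If $\psi$ is irreducible and coisometric, then $\supp\sigma=C(\lambda)$ for some infinite path $\lambda$, by Proposition \ref{prop.path}. By Lemma \ref{lem.ray}, $C(\lambda)$ determines $[\lambda]$. The rank formula is Proposition \ref{prop.iso}.

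Fix $[\lambda]$. We use the notation of the proof of Proposition \ref{prop.iso}. Since $\tau(x)=0$ iff $x^*x\in\ker\sigma$, the requirements on $a_n$ and $x_n$ in Step 1 depend only on $\ker\sigma$. So one choice of these elements serves for all $\psi$ with $\supp\sigma=C(\lambda)$.

For the representation given by Proposition \ref{prop.rep}, part (b) of that proposition shows that $f_n=\psi(a_n-x_nx_n^*)=0$ for all $n$. By Step 3 this representation is coisometric. So $[\lambda]$ does occur.

Now let $\psi$ be any coisometric irreducible representation belonging to $[\lambda]$. The element in parentheses in \eqref{eq.corner} is a scalar multiple of $p_n$, and the scalar depends only on $x$, $y$ and $\ker\sigma$. In the aperiodic case this determines the vector state of $h_0$, and hence determines $\psi$. In the periodic case the state is determined by the number $z\in\mathbb T$ with $w_d=zp_0$. This number is a unitary invariant of $\psi$. Composing $\psi$ with $\gamma_\zeta$ multiplies it by $\zeta^d$, so all values occur.
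\end{proof}

When $(W)$ fails, the paths that are not isolated determine the largest Type I ideal. For graphs this is \cite[Proposition 7.10]{E}.

\begin{proposition}\label{prop.largest}
Let $A$ be Type I. Let $I$ be the set of $a\in A$ such that $o(\lambda)(a)=0$ for every infinite path $\lambda$ that is not isolated. Then the largest Type I ideal $L$ of $\cO(J,X)$ is the largest gauge-invariant ideal whose intersection with $A$ is $I$.
\end{proposition}

\begin{proof}
The ideal $L$ is invariant under automorphisms. If $\lambda$ is not isolated, the quotient $D$ of Proposition \ref{prop.rep} has no nonzero Type I ideal. So $L$ maps to zero in $D$, and $o(\lambda)$ vanishes on $L\cap A$. Thus $L\cap A\subseteq I$.

Let $\psi$ be an irreducible representation whose image contains no nonzero compact operator. By Propositions \ref{prop.path} and \ref{prop.iso}, $\supp\sigma=C(\lambda)$ for some $\lambda$ that is not isolated. Hence $\sigma(I)=0$, and it follows that $L\cap A=I$. It remains to show that each such $\psi$ vanishes on every gauge-invariant ideal $L'$ with $L'\cap A=I$.

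Suppose not. The ideal $L'$ is generated by its intersection with the fixed-point algebra of $\gamma$. That algebra is the closure of the increasing union of the $C^*$-algebras $\mathcal F_n=\sum_{k\leq n}X^k(X^k)^*$. So $\psi(b)\neq0$ for some $n$ and some $b\in L'\cap\mathcal F_n$. For $x\in X^n$ we have $(bx)^*(bx)\in L'\cap A$, so $\psi(b)$ vanishes on $\tau(X^n)H$. Therefore $\psi$ is some $\Phi_\pi$, and $\psi(b)$ preserves the summands $X^k\otimes H_\pi$ and vanishes on those with $k\geq n$.

Let $k$ be the largest index for which $\psi(b)$ is nonzero on $X^k\otimes H_\pi$. Choose $x,y\in X^k$ so that $c=x^*by$ acts nontrivially on $H_\pi$. Then $\psi(c)$ vanishes on all the other summands, and acts on $H_\pi$ as an element of $\pi(A)$. So $\psi(AcA)$ is a nonzero ideal of $\pi(A)$ acting on $H_\pi$ alone. It contains $\cK(H_\pi)$, a contradiction.
\end{proof}

\section{Liminal and Type I algebras of topological quivers}

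For quivers the criteria can be read from the quiver itself, without computing $\Gamma$.

A topological quiver $E$ \cite{MT} consists of second countable locally compact Hausdorff spaces $E^0$ and $E^1$, continuous maps $o,t:E^1\to E^0$ with $t$ open, and Radon measures $\kappa_w$ with support $t^{-1}(w)$. One requires $w\mapsto\int\xi\,d\kappa_w$ to be continuous for $\xi\in C_c(E^1)$. The correspondence $X$ over $C_0(E^0)$ is the completion of $C_c(E^1)$ for $\langle\xi,\eta\rangle(w)=\int\bar\xi\eta\,d\kappa_w$, with left action through $o$ and right action through $t$. By definition $C^*(E)=\cO_X$. A vertex is \emph{singular} if it lies outside the spectrum of $J_X$.

\begin{theorem}\label{thm.quiver}
Let $E$ be a topological quiver. Then $C^*(E)$ is Type I iff $E$ satisfies condition $(W)$. It is liminal iff $E$ satisfies condition $(M)$ relative to the singular vertices. In particular, whether $C^*(E)$ is Type I does not depend on the measures $\kappa_w$.
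\end{theorem}

\begin{proof}
The operator $(X\otimes w)(f)$ is multiplication by $f\circ o$ on $L^2(t^{-1}(w),\kappa_w)$. As $\kappa_w$ has full support, its rank is the number of $e\in t^{-1}(w)$ with $f(o(e))\neq0$. So the number of edges of $\Gamma$ from $v$ to $w$ is
\begin{equation}\label{eq.quiver}
\min\{|o^{-1}(U)\cap t^{-1}(w)|:U\text{ open},\ v\in U\}.
\end{equation}
This is at least the number of edges of $E$ from $v$ to $w$. It also follows that, for open $U$, the sets $U^{(n)}$ are the same in $E$ and in $\Gamma$. Hence the two graphs have the same closed cohereditary sets $C$. If $v$ is open in such a set $C$ and $w\in C$, then \eqref{eq.quiver} equals the number of edges of $E$ from $v$ to $w$. So they also have the same rays in $C$. Lemma \ref{lem.ray} applies to both graphs, since $E^0$ is Hausdorff.

Suppose $\Gamma$ satisfies $(W)$, and let $\lambda$ be an infinite path in $E$. Choose a path $\lambda'$ in $\Gamma$ with the same vertices. By Lemma \ref{lem.ray}, some tail of $\lambda'$ is a ray in $C(\lambda')$. The corresponding tail of $\lambda$ is then a ray as well, so $\lambda$ is isolated.

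Suppose $E$ satisfies $(W)$. Let $\lambda'$ be an infinite path in $\Gamma$, and put $C=C(\lambda')$. If an open set $U$ meets $C$, then it meets $R(\lambda')$. So $U^{(1)}$ meets $C$, and $\widetilde U$ contains a tail of $\lambda'$. Lemma \ref{lem.baire} therefore applies to the subgraph $(C,t^{-1}(C))$ of $E$. It gives a path $\lambda$ in $E$ with $C(\lambda)=C$. By Lemma \ref{lem.ray} for $E$, there is a ray in $C$. By the same lemma for $\Gamma$, this ray is equivalent to $\lambda'$, which is therefore isolated. Theorem \ref{thm.I} now gives the first statement.

Condition $(M)$ for either graph implies $(W)$ for that graph, and so for both. Every class of infinite paths, in either graph, then contains a ray. So it suffices to compare the representatives of $[\lambda]$ in the two graphs when $\lambda$ is a ray or a singular vertex. The number $N(K,\lambda)$ computed in $E$ is at most the number computed in $\Gamma$, so $(M)$ passes from $\Gamma$ to $E$.

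Conversely, assume $(M)$ for $E$, and let $w$ be the origin of a representative of $[\lambda]$ in $E$. Only finitely many edges of $t^{-1}(w)$ begin in any given compact set. By \eqref{eq.quiver}, the two graphs then have the same edges ending at $w$. Working backwards from $\lambda$, we see that $[\lambda]$ has the same representatives in both graphs. So $\Gamma$ satisfies $(M)$, and Theorem \ref{thm.lim} gives the second statement.
\end{proof}

\begin{remark}
A countable directed graph is a discrete quiver with counting measures. Its singular vertices are the sinks and the infinite emitters, and its compact sets are finite. So the liminal part of Theorem \ref{thm.quiver} becomes \cite[Theorem 5.5]{E}. By Lemma \ref{lem.ray}, $(W)$ says that each infinite path has a tail whose vertices emit only one edge from which the path can be reached. This single condition replaces the two conditions of \cite[Theorem 7.3]{E}.
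\end{remark}

\begin{eg}
Fix $S\subseteq\mathbb N$, and let $E^0=\mathbb N\times[0,1]$. For $n\notin S$, draw one edge from $(n,s)$ to $(n+1,s)$ for each $s$. For $n\in S$, draw one edge from $(n,s)$ to $(n+1,s')$ for each pair $s,s'$, and give the fibers of $t$ Lebesgue measure. Theorem \ref{thm.quiver} shows that $C^*(E)$ is Type I iff $S$ is finite, and is liminal iff $S$ is empty.
\end{eg}

\begin{eg}\label{eg.kum}
Neither the topology on $\Gamma$ nor the edges coming from weak containment can be discarded. For an irrational rotation of the circle, $\Gamma$ is a disjoint union of two-sided infinite lines. It would satisfy $(M)$ with the discrete topology, but with the topology of the circle none of its paths is isolated.

For $A=C[0,1]$ and $X=L^2[0,1]\otimes A$, with $A$ acting on the left by multiplication on $L^2[0,1]$, no $X\otimes\pi$ has an irreducible subrepresentation. A graph counting such subrepresentations has no edges at all. Yet $\cO_X$ is simple and purely infinite \cite{Ku}. In $\Gamma$ there are infinitely many edges between any two vertices, and $(W)$ fails.
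\end{eg}

\end{document}
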